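# Worst-Case and Dimension-Free Round Complexity of Constraints Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraints consensus solves a linear or convex program whose constraints are spread over a network by letting the agents exchange bases. For $n$ constraints in $d$ variables, Notarstefano and Bullo bounded its running time by $n^{d+1}$ rounds. They regarded this bound as loose and conjectured that the average time is linear in the diameter. We show that the worst-case time on linear programs is $n^{\Theta(d)}$ for fixed $d$, and that it can be exponential in $n$ on a tree of diameter four. The hard programs have bounded coefficients of polynomial bit length, and the bounds persist if only constant accuracy is required. We also give a model with three variables and independent, non-identically distributed constraints in which the expected time is quadratic in $n$. Finally, we show that strong convexity removes the obstruction. A framework containing constraints consensus and a single-cut variant then converges at a rate that depends on neither $n$ nor $d$, on directed and time-varying networks. A small quadratic perturbation extends this guarantee to linear programs.

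## 1 Introduction

We study the convex program

$$
f^\star:=\min\{f(x):\ x\in X,\ x\in C_i,\ i=1,\dots,n\}. \tag{1}
$$

It is to be solved by $n$ agents that communicate over a network of diameter $D$. All agents know $f$ and the compact convex set $X\subset\mathbb R^d$, but only agent $i$ knows the constraint $C_i$. In the main case of interest, (1) is a linear program (LP): $f$ is linear, $X$ is a box, and every $C_i$ is a half-space.

Constraints consensus (CC) was introduced by Notarstefano and Bullo [14]. Each agent stores a basis, which for an LP consists of at most $d$ constraints. In every round it solves the small program formed by its own constraint, its basis and the bases of its neighbors, and keeps a basis of that program. The method needs no step sizes or mixing weights and terminates finitely on directed, time-varying networks. It underlies the distributed simplex method [7], cutting-plane consensus [6] and algorithms for random convex programs [8]; see the survey [15].

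Much less is known about its running time. On a fixed strongly connected digraph, a count of the bases in [14] gives at most

$$
n^{d+1} \tag{2}
$$

rounds. The authors call this analysis loose, and on the evidence of simulations they conjecture that the average time is $O(D)$ [14, Conjecture IV.7]. We know of no published lower bound for the method beyond the diameter. Lower bounds for simplex pivot rules [1, 2, 13] do not apply directly, because CC makes many pivots in parallel and reoptimizes over unions of bases.

It is therefore natural to ask whether CC is polynomial in $n$ and $d$. We prove that it is not, and that (2) is correct up to a constant factor in the exponent. Our contributions are the following.

**Worst-case complexity.** For $d=4k-1$ and $m\ge2$, we construct LPs with $O(km+D)$ constraints on which CC is still at constant distance from the optimal value after $Dm^k/3$ rounds. This gives $\Omega(n^{(d+5)/4})$ rounds for fixed $d$, and $2^{(n-1)/5}$ rounds when $d$ grows with $n$. In the construction, two groups of agents each describe a polygonal parabola with $m^k$ edges, and each exchange between the groups advances by one edge. The compact description of the parabola uses folding, in the spirit of [5, 12]. Extended formulations of parabolas were used against the centralized active-set method in [3].

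**Independent random constraints.** Conjecture IV.7 does not specify a distribution. We give a model with $d=3$ and independent constraints, drawn from different laws in two parts of the network, in which the expected time is $\Omega(nD)$. This does not cover the case in which all constraints have the same law.

**Dimension-free complexity.** If $f$ is $\mu$-strongly convex and a Slater condition holds, every agent's optimality gap after $t$ rounds is $O(D^2/(\mu t))$, with no explicit dependence on $n$ or $d$. The factor $1/\mu$ is necessary. An LP can then be solved to accuracy $\varepsilon$ in $O(D^2/\varepsilon^2)$ rounds by perturbing its objective. Strong convexity has long been used to justify dropping cuts in centralized methods [9, 16], and it is used qualitatively in [6]. Our condition on what an agent may store is a version for sets of the shadow condition of [4], where a quadratic perturbation is likewise used to obtain dimension-free bounds.

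Section 2 describes the methods and states the results. Section 3 proves the lower bounds and Section 4 proves the upper bounds. Two technical lemmas are in Appendix A.

### 1.1 Basic definitions and notation

The Euclidean norm is $\|\cdot\|$, and $B(x;\rho)$ is the closed ball with center $x$ and radius $\rho$. The *slack* of a constraint $\langle a,x\rangle\ge b$ at $x$ is $\langle a,x\rangle-b$, and $a$ is its *normal*. The constraint is *active* at $x$ if its slack is zero.

For a set $G$ of constraints, $x(G)$ is the lexicographically smallest minimizer of $f$ among the points of $X$ that satisfy $G$, and $\varphi(G):=f(x(G))$. A *basis* of $G$ is an inclusion-minimal $Y\subseteq G$ with $x(Y)=x(G)$. If $G'\subseteq G$ and $x(G')$ satisfies $G$, then $x(G)=x(G')$. Consequently,

$$
\text{if $Y$ is the unique basis of $G$ and } Y\subseteq G'\subseteq G,\ \text{then $Y$ is the unique basis of $G'$.} \tag{3}
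$$

## 2 Constraints consensus and its complexity

### 2.1 Problem formulation

Let $\mathcal N_i^t$ consist of agent $i$ and its in-neighbors in round $t\ge1$. We assume throughout:

- **A0.** $X$ is compact and convex, $f$ is convex and continuous, each $C_i$ is closed and convex, and $C:=X\cap\bigcap_iC_i$ is nonempty.
- **A1.** For all $t\ge0$ and all agents $i,j$, there are $i=i_0,i_1,\dots,i_D=j$ with $i_{s-1}\in\mathcal N_{i_s}^{t+s}$ for $s=1,\dots,D$.

On a fixed strongly connected digraph, A1 holds with $D$ equal to the diameter. The common set $X$ keeps all subproblems bounded, as the artificial box does in [6].

### 2.2 The method and its lower bounds

---

**CC: Constraints consensus** [14]

**Step 0.** Each agent $i$ sets $Z_i^0=\{C_i\}$.

**Step $t\ge1$.** Each agent $i$ receives $Z_j^{t-1}$ for $j\in\mathcal N_i^t$ and lets $Z_i^t$ be a basis of

$$\{C_i\}\cup\bigcup_{j\in\mathcal N_i^t}Z_j^{t-1}.$$

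---

Write $x_i^t:=x(Z_i^t)$ and $\varphi_i^t:=f(x_i^t)$. Each $\varphi_i^t$ is nondecreasing in $t$ and at most $f^\star$. The *completion time* is the first round in which every $x_i^t$ is the solution of (1). Our lower bounds hold however the agents choose among several bases.

They all use the same undirected network. Given two sets of constraints $\mathcal A,\mathcal B$ and an integer $D\ge4$, let $\mathcal T(\mathcal A,\mathcal B,D)$ be the following tree.

- It has a path $p_0,\dots,p_{D-2}$, whose ends are called the *hubs* of $\mathcal A$ and of $\mathcal B$, respectively.
- Each constraint of $\mathcal A$ or $\mathcal B$ is held by its own leaf, attached to the corresponding hub.
- Each path node holds a half-space that contains $X$. These half-spaces belong to no basis and will be ignored.

The tree has $|\mathcal A|+|\mathcal B|+D-1$ nodes and diameter $D$.

**Theorem 2.1.** *Let $k\ge1$, $m\ge2$ and $D\ge4$ be integers with $N:=m^k\ge32$. There is an LP with $d=4k-1$ variables and $n=2k(m+1)+D-3$ constraints, placed one per node on a tree of diameter $D$, for which CC satisfies*

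$$
\varphi_i^t\le f^\star-\frac1{10}\qquad\text{for all } i \text{ and all } t\le \frac{DN}{3}.
$$

*The box $X$ lies in $[-2,2]^d$, and all coefficients are rationals of absolute value at most $2$ with $O(k\log m)$ bits.*

Two choices of the parameters are of particular interest.

First, fix $k$, take $m=\lfloor n/(4k)\rfloor$, and put the remaining nodes on the path. The completion time is then $\Omega(n^{k+1})$. Together with (2), this places the worst case for fixed $d=4k-1$ between $\Omega(n^{(d+5)/4})$ and $n^{d+1}$.

Second, take $m=D=4$ and $k\ge3$. Then $n=10k+1$, and the completion time exceeds $2^{(n-1)/5}$ on a tree of diameter four.

The next result needs no fine tuning of the data.

**Theorem 2.2.** *Let $m\ge1$ and $D\ge4$, and let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ be independent and uniform on $(0,1/2)$. Minimize $r+r'$ over $(z,r,r')\in[0,1]\times[-2,2]^2$ subject to*

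$$
\mathcal A=\{r\ge2\alpha_iz-\alpha_i^2\}_{i\le m},\qquad \mathcal B=\{r'\ge2\beta_i(1-z)-\beta_i^2\}_{i\le m}.
$$

*The expected completion time of CC on $\mathcal T(\mathcal A,\mathcal B,D)$ is at least $mD$.*

Here $n=2m+D-1$. The expected time is thus $\Omega(n)$ for $D=4$ and $\Omega(n^2)$ for $D=m$. Hence the $O(D)$ bound conjectured in [14] fails for this distribution, even with three variables.

### 2.3 A framework for strongly convex objectives

In this subsection we also assume:

- **A2.** $f$ is $\mu$-strongly convex on $X$ for some $\mu>0$.

Let $x^\star$ be the solution of (1).

**Definition 2.3.** A *summary* of a point $x\in X$ is a closed convex set $K$ with $C\subseteq K\subseteq X$ on which $f$ is minimized at $x$.

---

**FCC: Framework for constraints consensus**

**Step 0.** Each agent $i$ computes the minimizer $x_i^0$ of $f$ on $X\cap C_i$ and chooses a summary $K_i^0$ of it.

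**Step $t\ge1$.** Each agent $i$ computes

$$x_i^t=\operatorname{argmin}\Big\{f(x):\ x\in C_i\cap\bigcap_{j\in\mathcal N_i^t}K_j^{t-1}\Big\}$$

and chooses a summary $K_i^t$ of $x_i^t$.

---

We again write $\varphi_i^t=f(x_i^t)$. The framework has two natural instances.

**Constraints consensus.** Let $K_i^t$ be the set of points of $X$ that satisfy $Z_i^t$. This is CC, unchanged.

**Single-cut consensus.** If $f$ is differentiable, let

$$K_i^t=\{x\in X:\langle\nabla f(x_i^t),x-x_i^t\rangle\ge0\}.$$

This set contains $C$ by the optimality condition for $x_i^t$, and $x_i^t$ minimizes $f$ on it by convexity. It is the half-space used in Haugazeau's method [11]. Since it is determined by $x_i^t$, an agent stores and sends only $d$ numbers.

**Theorem 2.4.** *Assume A0–A2, and let $\delta_t:=\max_{i,j}\operatorname{dist}(x_i^t,C_j)$. Every instance of FCC has the following properties.*

*a) $\displaystyle\sum_{t\ge0}\delta_t^2\le \frac{4D^2}{\mu}\big(f^\star-\min_Xf\big)$.*

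*b) Suppose that $\Lambda>0$ satisfies*

$$
f^\star\le f(x)+\Lambda\max_j\operatorname{dist}(x,C_j)\qquad\text{for all } x\in X. \tag{4}
$$

*Then, for every agent $i$ and every $t\ge2D$,*

$$
\frac\mu2\|x_i^t-x^\star\|^2\le f^\star-\varphi_i^t\le\frac{8D^2\Lambda^2}{\mu t}.
$$

Lemma A.2 shows that (4) holds under a Slater condition. The dependence on $\mu$ cannot be improved.

**Proposition 2.5.** *For $0<\mu\le1/256$ and $D\ge4$, there is an instance with three variables satisfying A0–A2 and (4) with $\Lambda=27$, on which CC has $\varphi_i^t\le f^\star-1/10$ for all $i$ and all $t\le D/(25\mu)$.*

### 2.4 Complexity of FCC applied to linear programs

Now let $f$ be linear. Suppose that $X\subseteq B(x_0;R)$, and that for some $\bar x\in X$ and $0<\rho\le R$ the ball $B(\bar x;\rho)$ lies in every $C_i$. Let $\Omega\ge\max_Xf-\min_Xf$.

**Corollary 2.6.** *Let $0<\varepsilon\le\Omega$, and run FCC with the objective*

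$$f_\varepsilon(x):=f(x)+\frac{\varepsilon}{2R^2}\|x-x_0\|^2 .$$

*Then*

$$
|f(x_i^t)-f^\star|\le\varepsilon\qquad\text{for all } i \text{ and all } t\ge36\Big(\frac{D\,\Omega R}{\rho\,\varepsilon}\Big)^2 .
$$

*Moreover, for every $\eta>0$, we have $\delta_t\le\eta$ in all but at most $6D^2\Omega R^2/(\varepsilon\eta^2)$ rounds.*

*Proof.* The function $f_\varepsilon$ is strongly convex with $\mu=\varepsilon/R^2$, and $f\le f_\varepsilon\le f+\varepsilon/2$ on $X$. Its range on $X$ has length at most $3\Omega/2$, so Theorem 2.4(a) gives the second claim.

By Lemma A.2, $f_\varepsilon$ satisfies (4) with $\Lambda=3\Omega/(2\rho)$. Let $f_\varepsilon^\star\in[f^\star,f^\star+\varepsilon/2]$ be its optimal value. For the stated $t$, Theorem 2.4(b) gives $f_\varepsilon^\star-\varepsilon/2\le f_\varepsilon(x_i^t)\le f_\varepsilon^\star$. The first claim follows. ∎

The LPs of Theorem 2.1 admit $R=2\sqrt d$, $\Omega=9$ and $\rho=1/(3k)$; see Subsection 3.3. On them, CC with the perturbed objective approximates $f^\star$ within $1/20$ in $O(D^2k^3)$ rounds. Without the perturbation it needs more than $Dm^k/3$ rounds.

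## 3 Analysis of the lower bounds

We first give conditions under which one basis travels back and forth between the hubs. We then build the two sets of constraints and verify these conditions.

### 3.1 A relay between the hubs

Let $H_h=\mathcal A$ for odd $h$ and $H_h=\mathcal B$ for even $h$.

**Lemma 3.1.** *Suppose that $\mathcal A$ and $\mathcal B$ have unique bases $A^*$ and $B^*$. Put $Y_{-2}=\emptyset$, $Y_{-1}=A^*$ and $Y_0=A^*\cup B^*$, and let $Y_1,\dots,Y_{\bar h}$ be sets of constraints such that:*

- *(R1) for $0\le h\le\bar h$, $Y_h$ is the unique basis of $G_h:=H_h\cup Y_{h-1}\cup Y_{h-2}$;*
- *(R2) for $1\le h\le\bar h$, every constraint of $Y_h\setminus Y_{h-1}$ belongs to $H_h$ and is violated by $x(Y_{h-1})$.*

*Run CC on $\mathcal T(\mathcal A,\mathcal B,D)$. For $0\le h\le\bar h$, after round $(h+1)D-1$:*

- *all path nodes hold $Y_h$;*
- *the leaves of $H_h$ hold subsets of $G_h$;*
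- *the leaves of $H_{h+1}$ hold $Y_{h-1}$.*

*In particular, $\varphi_i^t\le\varphi(Y_h)$ for all $i$ and all $t\le(h+1)D-1$.*

*Proof.* Let $L=D-2\ge2$. Call the set whose basis an agent computes its *input*. We use (3) throughout.

*The case $h=0$.* In round 1 the hubs have inputs $\mathcal A$ and $\mathcal B$, so they obtain $A^*$ and $B^*$. The inner path nodes obtain $\emptyset$. In round 2 every leaf adopts the basis of its hub, and it keeps that basis through round $L+1$, because the hub does not change before then.

Each of $\emptyset$, $A^*$, $B^*$ and $Y_0$ is its own unique basis. Hence $A^*$ and $B^*$ spread along the path at one edge per round, and a node reached by both holds $Y_0$. After round $L+1=D-1$, all path nodes hold $Y_0$, the leaves of $\mathcal B$ hold $B^*\subseteq G_0$, and the leaves of $\mathcal A$ hold $Y_{-1}$.

*The inductive step.* Suppose the claim holds for some $h<\bar h$, after round $t$.

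In round $t+1$, every path node and every leaf of $H_h$ has an input between $Y_h$ and $G_h$, and so obtains $Y_h$. The leaf holding a constraint $e\in H_{h+1}$ has input $\{e\}\cup Y_h\cup Y_{h-1}\subseteq G_{h+1}$. If $e\in Y_{h+1}\setminus Y_h$, then $e$ is violated by $x(Y_h\cup Y_{h-1})=x(Y_h)$. It therefore belongs to every basis of this input.

In round $t+2$, the hub of $H_{h+1}$ thus has an input between $Y_{h+1}$ and $G_{h+1}$, and it obtains $Y_{h+1}$. The other path nodes and the leaves of $H_h$ keep $Y_h$.

In the next $L$ rounds, all inputs of path nodes and of leaves of $H_{h+1}$ lie in $G_{h+1}$. So $Y_{h+1}$ advances by one edge per round and is kept by every path node it reaches. It arrives at the hub of $H_h$ in round $t+2+L=t+D$. The leaves of that hub have so far received only $Y_h$, and they still hold it. This is the claim for $h+1$.

Finally, after round $(h+1)D-1$ every agent holds a subset of $G_h$. The last assertion follows because $\varphi_i^t$ is nondecreasing in $t$. ∎

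### 3.2 A compact description of a polygonal parabola

Let

$$
\ell(\tau,z):=2\tau z-\tau^2=z^2-(\tau-z)^2
$$

be the tangent to $z^2$ at $\tau$. Put $N=m^k$ and $\tau_j=(j+\frac12)/N$ for $0\le j<N$. We describe all $N$ inequalities $r\ge\ell(\tau_j,z)$ using the $2k-1$ variables

$$y=(u_1,w_1,\dots,u_{k-1},w_{k-1},r).$$

Set $u_0:=0$ and $w_0:=2z-1$, and define

$$
Q_s(\theta):=(1-\theta)u_s+\theta w_s+\theta(1-\theta)m^{-2s}.
$$

The set $\mathcal A$ consists of the following $k(m+1)-1$ constraints:

$$
\begin{aligned}
u_{s}&\ge Q_{s-1}(i/m), && 1\le s<k,\quad 0\le i\le m,\ i\text{ even},\\
w_{s}&\ge Q_{s-1}(i/m), && 1\le s<k,\quad 0\le i\le m,\ i\text{ odd},\\
r&\ge Q_{k-1}\big((i+\tfrac12)/m\big), && 0\le i<m .
\end{aligned} \tag{5}
$$

We say that the constraints on $u_s$ and $w_s$ have *level* $s$, and that those on $r$ have level $k$. Since $\ell$ is quadratic in $\tau$, for all $a,b$ with $|a-b|=m^{-s}$ we have

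$$
u_s=\ell(a,z),\quad w_s=\ell(b,z)\quad\Longrightarrow\quad Q_s(\theta)=\ell\big((1-\theta)a+\theta b,\,z\big). \tag{6}
$$

**Lemma 3.2.** *For $0\le j<N$ there are a set $A_j\subseteq\mathcal A$ of $2k-1$ constraints and an affine map $y^j:[0,1]\to[-1,1]^{2k-1}$ with the following properties.*

*a) For each $z$, $y^j(z)$ is the only $y$ at which all of $A_j$ is active. Its last coordinate is $\ell(\tau_j,z)$.*

*b) The inequality $r\ge\ell(\tau_j,z)$ is a combination of the constraints of $A_j$ with strictly positive weights.*

*c) Let $j<N-1$ and $\zeta=(j+1)/N$. The sets $A_{j+1}\setminus A_j$ and $A_j\setminus A_{j+1}$ each contain one constraint. For some $\gamma>0$, the first has slack $\gamma(\zeta-z)$ at $(z,y^j(z))$, and the second has slack $\gamma(z-\zeta)$ at $(z,y^{j+1}(z))$. In particular, $y^j(\zeta)=y^{j+1}(\zeta)$.*

*d) At $(0,y^0(0))$, all constraints outside $A_0$ have positive slack. For $j$ and $\zeta$ as in (c), all constraints outside $A_j\cup A_{j+1}$ have positive slack at $(\zeta,y^j(\zeta))$.*

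*Proof.* For $0\le s\le k$, let $J_s$ be the interval between consecutive multiples of $m^{-s}$ that contains $\tau_j$. The point $\tau_j$ is interior to every $J_s$ and is the midpoint of $J_k$.

We label the endpoints of $J_s$ as $a_s,b_s$ for $s<k$, starting from $(a_0,b_0)=(0,1)$. Given $(a_{s-1},b_{s-1})$, attach to a level-$s$ constraint with right-hand side $Q_{s-1}(\theta)$ the point $(1-\theta)a_{s-1}+\theta b_{s-1}$.

For $s<k$, the attached points are the multiples of $m^{-s}$ in $J_{s-1}$. They belong alternately to constraints on $u_s$ and on $w_s$. Let $a_s$ be the endpoint of $J_s$ that belongs to a constraint on $u_s$, and let $b_s$ be the other endpoint. For $s=k$, the attached points are the $\tau_{j'}$ that lie in $J_{k-1}$.

Let $A_j$ consist of the constraints attached to $a_s$ and $b_s$ at each level $s<k$, and the constraint attached to $\tau_j$ at level $k$.

a) The equations of $A_j$ are triangular in $y$. By (6), their solution is

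$$u_s=\ell(a_s,z),\qquad w_s=\ell(b_s,z),\qquad r=\ell(\tau_j,z).$$

These values lie in $[-1,1]$.

At this solution, consider a constraint attached to a point $q$. Let $c$ be the point attached to the member of $A_j$ that bounds the same variable. The slack of the constraint is

$$
\ell(c,z)-\ell(q,z)=(q-z)^2-(c-z)^2 . \tag{7}
$$

b) Give weight $1$ to the level-$k$ constraint of $A_j$. Give the two level-$s$ constraints the barycentric coordinates of $\tau_j$ with respect to $a_s$ and $b_s$, which are positive. In the weighted sum, every $u_s$ and $w_s$ with $s\ge1$ cancels, leaving $r\ge$ an affine function of $z$. By (a), that function is $\ell(\tau_j,z)$.

c) Let $s$ be the first level at which the intervals for $j$ and $j+1$ differ. The two intervals at that level are adjacent, with common endpoint $\zeta$. At lower levels, $A_j$ and $A_{j+1}$ agree.

At level $s$ they differ in exactly one constraint. If $s<k$, they share the constraint attached to $\zeta$ and differ in the other endpoint. If $s=k$, they differ in the midpoint. In both cases the two differing constraints bound the same variable, and they are attached to points $c<\zeta<q$ with $c+q=2\zeta$.

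If $s<k$, the reflection about $\zeta$ maps $(a_s,b_s,\tau_j)$ to the corresponding triple for $j+1$. So the two sets also agree at all higher levels. By (7), the two slacks are $\pm2(q-c)(\zeta-z)$, as claimed.

d) Let $z\in J_k$, and let $q\ne c$ be as in (7), at level $s$.

- If $s<k$, then $|q-c|\ge2m^{-s}$ and $|z-c|\le m^{-s}$.
- If $s=k$, then $|q-c|\ge1/N$ and $|z-c|\le1/(2N)$.

So (7) is nonnegative, and it vanishes only if $z$ is an endpoint of $J_s$ and $q=2z-c$. Since $q\in J_{s-1}$, this forces $z$ to be interior to $J_{s-1}$. For $z=0$ there is no such level. For $z=\zeta$ there is exactly one, and the constraint in question is the one in $A_{j+1}\setminus A_j$. ∎

### 3.3 Proofs of the lower bounds

**Proof of Theorem 2.1.** Let $\mathcal B$ be a copy of (5) in new variables $y'$, whose last coordinate is $r'$, with $z$ replaced by $1-z$. Let $B_j\subseteq\mathcal B$ be the copy of $A_j$. Put

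$$
X=\{(z,y,y')\in[0,1]\times[-2,2]^{4k-2}\},\qquad f=r+r'-\kappa z,\qquad \kappa=\frac1{2N}.
$$

Use the network $\mathcal T(\mathcal A,\mathcal B,D)$, with the constraint $z\le2$ at the path nodes. The claims about $d$, $n$ and the coefficients are immediate.

*Feasibility.* Take $z=1/2$, and give each level-$s$ variable of either copy the value

$$\frac sk+\frac14\sum_{l<s}m^{-2l}\le\frac43 .$$

Every constraint then has slack at least $1/k$, and every normal has length at most $\sqrt5$. So the LP is feasible, and one may take $\rho=1/(3k)$ in Subsection 2.4.

By Lemma 3.2(b), every feasible point has $r\ge z^2-1/(4N^2)$ and $r'\ge(1-z)^2-1/(4N^2)$. Since $N\ge32$,

$$
f^\star\ge\frac12-\frac1{2N^2}-\frac1{2N}>0.483 . \tag{8}
$$

*The sequence of bases.* Put $B_{-1}=\emptyset$, and for $0\le h\le N-1$ define

$$
Y_{2j}=A_j\cup B_{j-1}\cup B_j,\qquad Y_{2j+1}=A_j\cup A_{j+1}\cup B_j .
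$$

Let $z_{2j}=1-j/N$ and $z_{2j+1}=(j+1)/N$, and let

$$
\xi_h=\big(z_h,\ y^j(z_h),\ y^j(1-z_h)\big),\qquad j=\lfloor h/2\rfloor .
$$

We show by Lemma A.1 that $Y_h$ is the unique basis of $G_h$ and that $x(Y_h)=\xi_h$.

By Lemma 3.2(a) and (c), all of $Y_h$ is active at $\xi_h$. For $h\ge1$, the set $Y_h$ has $d$ constraints, and $\xi_h$ is the only point at which they are all active. Their normals are therefore independent. No bound of $X$ is active. For $h=0$, the same holds after adjoining the active bound $z\le1$.

By Lemma 3.2(d), the other constraints of $H_h$ have positive slack at $\xi_h$. At most one further constraint of $G_h$ remains, and only when $j\ge1$:

- For $h=2j+1$, it is the one in $B_{j-1}\setminus B_j$. Its slack is positive by Lemma 3.2(c), since $1-z_h>j/N$.
- For $h=2j$, it is the one in $A_{j-1}\setminus A_j$. Its slack is positive since $z_h>j/N$.

It remains to find the multipliers. Let $e_z,e_r,e_{r'}$ be the coordinate vectors, and put

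$$g_j=e_r-2\tau_je_z,\qquad g_j'=e_{r'}+2\tau_je_z .$$

By Lemma 3.2(b), these are strictly positive combinations of the normals of $A_j$ and of $B_j$, respectively. The required multipliers for $h=2j+1$, for $h=2j\ge2$ and for $h=0$ come, in this order, from

$$
\nabla f=\tfrac34g_j+\tfrac14g_{j+1}+g'_j=g_j+\tfrac14g'_{j-1}+\tfrac34g'_j=g_0+g_0'+\kappa(-e_z). \tag{9}
$$

Since $2\tau_0=2\kappa$, we also have

$$
\nabla f=g_0+\kappa e_z+e_{r'}=g_0'+3\kappa(-e_z)+e_r .
$$

Apply Lemmas 3.2(d) and A.1 at the point $z=0$, $y=y^0(0)$, with all of $y'$ equal to $-2$. They show that $A_0$ is the unique basis of $\mathcal A$. In the same way, at $z=1$, they show that $B_0$ is the unique basis of $\mathcal B$. Thus (R1) holds with $A^*=A_0$ and $B^*=B_0$.

For (R2), note that $Y_{2j+1}\setminus Y_{2j}=A_{j+1}\setminus A_j$. By Lemma 3.2(c), this constraint is violated at $\xi_{2j}$, because $1-j/N>(j+1)/N$ when $2j+1<N$. Likewise, $Y_{2j+2}\setminus Y_{2j+1}=B_{j+1}\setminus B_j$ is violated at $\xi_{2j+1}$, because $1-(j+1)/N>(j+1)/N$ when $2j+2<N$.

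*Conclusion.* Apply Lemma 3.1 with $h=\lfloor N/2\rfloor-1$. Then $j=\lfloor h/2\rfloor$ has $\tau_j\le1/4$, and hence

$$
\varphi(Y_h)\le\ell(\tau_j,z_h)+\ell(\tau_j,1-z_h)=2\tau_j(1-\tau_j)\le\frac38 . \tag{10}
$$

Since $(h+1)D-1\ge DN/3$, the theorem follows from (8) and (10). ∎

The proof also applies to a centralized method. All constraints violated by $\xi_{h-1}$ lie in $H_h$. So the rule that adds *all* violated constraints, reoptimizes and keeps only a basis visits $Y_0,\dots,Y_{N-1}$ in order when it is started from $Y_0$.

**Proof of Theorem 2.2.** The $2m$ numbers are almost surely distinct, and we identify each with its constraint. Sort them and split the list into maximal runs $R_0,\dots,R_{\nu-1}$ of numbers from the same set. By the symmetry $(z,r,r')\mapsto(1-z,r',r)$, we may assume $R_0\subseteq\mathcal A$. Call $z$ the *coordinate* of $\mathcal A$ and $1-z$ the coordinate of $\mathcal B$.

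Since $\ell(\tau,0)$ decreases in $\tau$, Lemma A.1 gives $A^*=\{\min R_0\}$ and $B^*=\{\min R_1\}$. It also shows that $Y_0=A^*\cup B^*$ is the unique basis of $G_0$, with solution at $z=1$. For $1\le h\le\nu-2$, put

$$
Y_h=\{\max R_{h-1},\ \min R_h,\ \min R_{h+1}\}.
$$

The first and third numbers are consecutive among those of $H_h$. The second belongs to the other set and lies strictly between them.

At the point where these three constraints are active, the coordinate of $H_h$ is the mean of the first and third numbers. So all other constraints of $H_h$ have positive slack. The coordinate of the other set exceeds $1/2$, and there $\ell(\tau,\cdot)$ increases with $\tau\in(0,1/2)$. Hence, among the constraints of the other set, those smaller than $\min R_h$ have positive slack and those larger are violated. This last statement also holds for $h=0$, with the other set being $\mathcal A$.

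The constraints of the other set in $G_h\setminus Y_h$ are all smaller than $\min R_h$. Writing $\min R_h$ as a strict convex combination of its two neighbors in $Y_h$ gives positive multipliers. So Lemma A.1 yields (R1). The constraints in $Y_{h+1}\setminus Y_h$ belong to the same set as $\min R_h$ and are larger than it, which yields (R2).

By Lemma 3.1, some agent holds $Y_{\nu-3}$ after round $(\nu-1)D-1$. The point $x(Y_{\nu-3})$ is infeasible: it violates $\min R_{\nu-1}$. So the completion time is at least $(\nu-1)D$.

Each of the $2m-1$ adjacent pairs in the sorted list contains numbers from different sets with probability $m/(2m-1)$. Therefore $\mathbb E[\nu-1]=m$. ∎

**Proof of Proposition 2.5.** Take the instance of Theorem 2.1 with $k=1$ and $m=N=\lfloor1/(8\mu)\rfloor\ge32$, and add $\frac\mu2\|x\|^2$ to the objective. The range of the new objective on $X$ has length at most $9$. Lemma A.2 with $\rho=1/3$ gives $\Lambda=27$.

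Only the multipliers at the points used above change. At $\xi_h$, the weights of $\mathcal A$ now sum to $1+\mu r$ and those of $\mathcal B$ sum to $1+\mu r'$. The weight $1/4$ in (9) becomes

$$
\lambda=\frac N2\big(\kappa-\mu z+2\tau_j\mu(r'-r)\big).
$$

For $h=0$, the multiplier of $z\le1$ becomes $2\lambda/N$. Since $2\tau_j\le1$ and $|r|,|r'|\le1$, we have $|\lambda-1/4|\le3N\mu/2\le3/16$. So all these multipliers remain positive.

For $A_0$ and $B_0$, the multipliers of the bounds on $z$ are at least $(1-\mu)/N-\kappa>0$ and $\kappa-\mu>0$, respectively. The other multipliers are at least $1-2\mu$.

Hence Lemma 3.1 applies with the same sets $Y_h$. The right-hand side of (10) grows by at most $3\mu/2<0.006$, and (8) remains valid. Finally, $DN/3\ge D/(25\mu)$. ∎

## 4 Complexity analysis of FCC

Assume A0–A2. Every subproblem of FCC is a relaxation of (1), so $\varphi_i^t\le f^\star$. Define

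$$
\Delta_t:=f^\star-\min_i\varphi_i^t\ge0 .
$$

The first lemma bounds the movement along one edge by the gain in value.

**Lemma 4.1.** *For $t\ge1$ and $j\in\mathcal N_i^t$,*

$$
\frac\mu2\|x_i^t-x_j^{t-1}\|^2\le\varphi_i^t-\varphi_j^{t-1}.
$$

*Also, $\frac\mu2\|x^\star-x_i^t\|^2\le f^\star-\varphi_i^t$ for all $i$ and $t$.*

*Proof.* If $x$ minimizes the $\mu$-strongly convex function $f$ on a convex set $K$, then $f(x')\ge f(x)+\frac\mu2\|x'-x\|^2$ for all $x'\in K$. Apply this to $x_i^t\in K_j^{t-1}$ and to $x^\star\in K_i^t$. ∎

In particular, $\Delta_t$ is nonincreasing. The next lemma shows that any violated constraint reduces it within $2D$ rounds.

**Lemma 4.2.** *For every $t\ge0$,*

$$\delta_t^2\le\frac{2D}\mu\,(\Delta_t-\Delta_{t+2D}).$$

*Proof.* Fix agents $i,j$ and take a sequence from $i$ to $j$ as in A1. Sum Lemma 4.1 along it and use the Cauchy–Schwarz inequality. Since $x_j^{t+D}\in C_j$, we obtain

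$$
\operatorname{dist}(x_i^t,C_j)^2\le\|x_j^{t+D}-x_i^t\|^2\le\frac{2D}\mu\big(\varphi_j^{t+D}-\varphi_i^t\big).
$$

Applying A1 and Lemma 4.1 once more, from $j$ at time $t+D$ to an arbitrary agent, gives $\varphi_j^{t+D}\le f^\star-\Delta_{t+2D}$. Moreover, $\varphi_i^t\ge f^\star-\Delta_t$. The claim follows. ∎

**Proof of Theorem 2.4.** a) Sum Lemma 4.2 over $t$. The differences telescope to at most $\Delta_0+\dots+\Delta_{2D-1}\le2D(f^\star-\min_Xf)$.

b) Applying (4) at an iterate of smallest value gives $\Delta_t\le\Lambda\delta_t$. With $a:=2D\Lambda^2/\mu$, Lemma 4.2 becomes

$$
\Delta_{t+2D}\le\Delta_t-\Delta_t^2/a .
$$

As long as $\Delta_{t+2D}>0$, this implies $1/\Delta_{t+2D}\ge1/\Delta_t+1/a$. Hence $\Delta_{2Ds}\le a/s$ for every integer $s\ge1$.

For $t\ge2D$, take $s=\lfloor t/(2D)\rfloor\ge t/(4D)$. Then $\Delta_t\le4Da/t=8D^2\Lambda^2/(\mu t)$. The bound on $\|x_i^t-x^\star\|$ is the second part of Lemma 4.1. ∎

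## 5 Conclusion

The worst-case running time of constraints consensus on linear programs is $n^{\Theta(d)}$, and it can be exponential on a tree of diameter four. Neither bounded data nor a constant accuracy target avoids this. A strongly convex objective does avoid it, and the agents then need to exchange only one point per round.

Three questions remain open.

1. The worst-case exponent is known only to lie between $(d+5)/4$ and $d+1$, and our trees have hubs of large degree.
2. Under strong convexity, the dependence on the diameter lies between $D$ and $D^2$.
3. Theorem 2.2 uses two different laws. It does not decide the conjecture of [14] for identically distributed constraints, for instance on the line graph.

## Appendix A. Technical lemmas

**Lemma A.1.** *Let $X$ be a box, let $f$ be convex and differentiable, and let $Y\subseteq G$ be sets of half-spaces. Suppose that $\xi\in X$ satisfies the following.*

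- *The constraints of $Y$ are active at $\xi$, and those of $G\setminus Y$ have positive slack.*
- *The normals of $Y$, together with those of the bounds of $X$ active at $\xi$, form a basis of $\mathbb R^d$.*
- *All coefficients of $\nabla f(\xi)$ in this basis are positive, except that those of lower bounds on variables occurring neither in $f$ nor in $G$ are zero.*

*Then $x(G)=\xi$, and $Y$ is the unique basis of $G$.*

*Proof.* For every $x\in X$ satisfying $Y$,

$$f(x)\ge f(\xi)+\langle\nabla f(\xi),x-\xi\rangle\ge f(\xi).$$

Equality forces every constraint with a positive coefficient to be active. This fixes all variables other than the exceptional ones, and the lexicographic rule puts those at their lower bounds. Hence $x(Y)=\xi=x(G)$.

Let $G'\subseteq G$ omit some $e\in Y$. Choose a direction whose inner product is $-1$ with the normal of $e$ and $0$ with the other normals in the basis. A short step from $\xi$ in this direction stays in $X$, satisfies $G'$ and decreases $f$. So $x(G')\ne\xi$. Every basis of $G$ therefore contains $Y$, and by minimality it equals $Y$. ∎

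The second lemma is a standard consequence of an interior point; see [10].

**Lemma A.2.** *If $\bar x\in X$ and $B(\bar x;\rho)\subseteq C_i$ for all $i$, then (4) holds for every $\Lambda\ge(\max_Xf-\min_Xf)/\rho$.*

*Proof.* Let $x\in X$ and $\delta=\max_i\operatorname{dist}(x,C_i)$. If $\delta=0$, then $x$ is feasible and (4) is clear. Otherwise, put $x'=(\rho x+\delta\bar x)/(\rho+\delta)\in X$. If $q_i$ is the projection of $x$ onto $C_i$, then

$$
x'=\frac{\rho}{\rho+\delta}\,q_i+\frac{\delta}{\rho+\delta}\Big(\bar x+\frac\rho\delta(x-q_i)\Big)\in C_i .
$$

So $x'$ is feasible, and by convexity

$$f^\star\le f(x')\le f(x)+\frac{\delta}{\rho+\delta}\big(f(\bar x)-f(x)\big)\le f(x)+\Lambda\delta. \qquad∎$$
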